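\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the Uniform Large Deviation Principle for Infinite Swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The occupation measure of parallel tempering satisfies a large deviation principle when the time horizon and the swap rate tend to infinity together, at any relative speed. Dupuis, Liu, Plattner and Doll proved this for jump processes on a compact state space, using a stochastic control representation and a multiscale weak convergence analysis. We give a short direct proof. The rate function is written as a supremum of linear functionals whose exponential moments are controlled by a single Feynman--Kac identity, whatever the swap rate. This gives the upper bound, and the lower bound is deduced from the upper bound. We also show that on all of Euclidean space the principle fails, while its weak form holds.
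\end{abstract}

\section{Introduction}

A Markov process used to sample a Gibbs measure at low temperature can remain in one well of the potential for a very long time. Parallel tempering runs a hotter copy alongside it and proposes, at some rate $a$, that the two copies exchange positions. Dupuis, Liu, Plattner and Doll \cite{dlpd} measured the quality of such a scheme by the large deviation rate of its occupation measure. They found that the rate increases with $a$, and constructed an infinite swapping scheme that attains the limiting rate $I^{\infty}$. Their main theorem \cite[Theorem 4.1]{dlpd} states that $I^{\infty}$ governs both this scheme and every family of schemes whose swap rate $a_T$ tends to infinity with the horizon $T$.

Two features put the theorem outside the classical theory of Donsker and Varadhan \cite{dv}. The generator depends on $T$ and has no limit. Also, a jump process can stay in one place at finite cost, so singular measures can have finite rate. The proof in \cite{dlpd} introduces a temperature swapped process and a control representation with four relative entropy costs. It separates three regimes for the number of jumps, averages the fast variable under arbitrary controls, and then constructs a nearly optimal ergodic control.

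Later work has treated the two limits separately. For a fixed reversible jump process, Dupuis and Liu \cite{dl} prove the large deviation principle by the control method. Doll, Dupuis and Nyquist \cite{ddn} combine that result with the contraction principle to study $a=\infty$ on finite state spaces. Basile and Bertini \cite{bb} treat a fixed jump process with a positive continuous transition density, using martingales and tilting for the empirical measure and flow; their rate function also separates the singular part of a measure. Lu and Vanden-Eijnden \cite{lv} study the rate function at a fixed switching rate, and D\'{\i}az-P\'erez and Mulet \cite{dm} prove fast exchange limits in distribution. We know of no proof for the joint limit other than the original one.

The aim of this paper is to give an elementary proof. It rests on three observations.
\begin{enumerate}
\item A swap does not change a symmetric function of the two positions. The exponential martingale built from such a function therefore gives the same estimate for every $a\in[0,\infty]$.
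\item Symmetric functions suffice to compute $I^{\infty}$ wherever it is finite. All other measures are excluded by martingales built from functions of the form $1+v/a$.
\item Each symmetric test function is optimal for exactly one measure, so the upper bound implies the lower bound.
\end{enumerate}
The proof uses no control representation, relative entropy, ergodic theorem or earlier large deviation result.

The individual tools are classical. The test functions $-\mathcal{L}h/h$, the covering argument for the upper bound, and the choice of $h$ as the square root of a density come from \cite{dv}. Identity (\ref{eq:square}) below is a form of the ground state transformation; see \cite{ft}. Functions of the form $1+v/a$ are the perturbed test functions of averaging theory \cite{kus}. Deriving a lower bound from an upper bound at exposed points is the idea of the G\"artner--Ellis theorem \cite[Section 2.3]{dz}, and was used for occupation measures by Kifer \cite{kif}. Our contribution is the choice of test functions that makes these tools work uniformly in the swap rate.

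Section \ref{sec:model} describes the models and states the theorem. Section \ref{sec:assumptions} shows by example that the continuity and compactness assumptions cannot be dropped. Section \ref{sec:proof}, which depends only on Section \ref{sec:model}, contains the whole proof. An appendix proves the weak form of the theorem on $\mathbb{R}^d$.

\section{Jump Markov models with two temperatures}\label{sec:model}

\subsection{Model setup}

We work in the setting of the proof in \cite{dlpd}. Let $S=S_1\times S_1$, where $S_1\subset\mathbb{R}^d$ is compact and convex with nonempty interior. (A torus would serve equally well.) For $i=1,2$, let $\pi_i$ be a positive continuous probability density on $S_1$, such as the Gibbs density proportional to $e^{-V/\tau_i}$. Let $\alpha_i$ be a Feller transition kernel on $S_1$ that has a uniformly bounded Lebesgue density and satisfies detailed balance with respect to $\pi_i$. For $x=(x_1,x_2)\in S$ set
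\[
\pi(x)\doteq\pi_1(x_1)\pi_2(x_2),\quad \mu(dx)\doteq\pi(x)\,dx,\quad
\alpha(x,dy)\doteq\alpha_1(x_1,dy_1)\alpha_2(x_2,dy_2).
\]
Then $\alpha$ is Feller with a bounded density, and the measure
\[
m(dx,dy)\doteq\mu(dx)\alpha(x,dy)
\]
is invariant under the interchange of $x$ and $y$. We write $\nu(f)=\int f\,d\nu$ and $\alpha f(x)=\int f(y)\alpha(x,dy)$. Unless another measure is named, null sets are those of Lebesgue measure, or equivalently of $\mu$.

Let $x^R\doteq(x_2,x_1)$ and $f^R(x)\doteq f(x^R)$, and let $\nu^R$ be the image of $\nu$ under $x\mapsto x^R$. A function is \emph{symmetric} if $f=f^R$. Define
\[
g\doteq1\wedge\frac{\pi^R}{\pi},\qquad \rho\doteq\frac{\pi}{\pi+\pi^R},\qquad
\Pi f\doteq\rho f+\rho^Rf^R.
\]
Since $\rho+\rho^R=1$, $\Pi$ is a Feller transition kernel. The function $\Pi f$ is always symmetric, and $\Pi(hf)=h\,\Pi f$ when $h$ is symmetric. In particular $\Pi^2=\Pi$. The action on measures, defined by $(\nu\Pi)(f)=\nu(\Pi f)$, satisfies
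\begin{equation}\label{eq:Pi}
\nu\Pi=\rho\,(\nu+\nu^R),\qquad(\theta\mu)\Pi=(\Pi\theta)\mu.
\end{equation}

\subsection{Finite and infinite swapping models}

For $a<\infty$, parallel tempering is the jump process $X^a$ with generator
\[
\mathcal{L}^af\doteq\alpha f-f+aGf,\qquad Gf\doteq g\,(f^R-f).
\]
The infinite swapping process $Y^{\infty}$ jumps at rate one according to the kernel $\rho(x)\alpha(x,dy)+\rho(x^R)\alpha(x^R,dy^R)$. Its generator $\mathcal{L}^{\infty}$ therefore satisfies
\begin{equation}\label{eq:Linf}
\mathcal{L}^{\infty}h=\Pi\alpha h-h\qquad\text{for symmetric }h.
\end{equation}
The occupation measure of $X^a$ and the weighted occupation measure of $Y^{\infty}$ are given by
\[
\eta_T^a(f)\doteq\frac1T\int_0^Tf(X^a(t))\,dt,\qquad
\eta_T^{\infty}(f)\doteq\frac1T\int_0^T\Pi f(Y^{\infty}(t))\,dt.
\]
They take values in $\mathcal{P}(S)$, the space of probability measures on $S$ with the weak topology.

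\subsection{Explicit form of the rate function}

For $\nu\in\mathcal{P}(S)$, let $\nu=\theta\mu+\nu^{\perp}$ be the Lebesgue decomposition. Call $\nu$ \emph{balanced} if $\nu\Pi=\nu$. By (\ref{eq:Pi}), $\Pi$ preserves both absolute continuity and singularity. Hence $\nu$ is balanced if and only if $\theta=\theta^R$ a.e.\ and $\nu^{\perp}\Pi=\nu^{\perp}$. Define
\begin{equation}\label{eq:rate}
I^0(\nu)\doteq1-\int\sqrt{\theta(x)\theta(y)}\,m(dx,dy),\qquad
I^{\infty}(\nu)\doteq
\begin{cases}
I^0(\nu)&\text{if $\nu$ is balanced},\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}

\begin{remark}
For $\nu\ll\mu$ these are the formulas of \cite[Section 4]{dlpd}. The condition there is $\theta=\theta^R$ $\nu$-a.s. It is equivalent to ours, since equality a.e.\ on $\{\theta>0\}$ gives equality a.e.\ on $\{\theta^R>0\}$ by reflection. Other measures are handled in \cite{dlpd} by lower semicontinuous regularization. Lemmas \ref{lem:sup} and \ref{lem:dense} show that each function in (\ref{eq:rate}) is the regularization of its restriction to $\{\nu\ll\mu\}$, so the definitions agree.
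\end{remark}

We can now state the uniform large deviation principle \cite[Theorem 4.1]{dlpd}. The choice $a_T\equiv\infty$ gives the principle for the infinite swapping scheme itself.

\begin{theorem}\label{thm:main}
Let $a_T\in[0,\infty]$ satisfy $a_T\to\infty$ as $T\to\infty$, and write $\eta_T\doteq\eta_T^{a_T}$. The initial distribution is arbitrary and may depend on $T$. Then $I^{\infty}$ has compact level sets, and for all closed $F$ and open $O$ in $\mathcal{P}(S)$,
\begin{align}
\limsup_{T\to\infty}\frac1T\log P\{\eta_T\in F\}&\leq-\inf_{\nu\in F}I^{\infty}(\nu),\label{eq:upper}\\
\liminf_{T\to\infty}\frac1T\log P\{\eta_T\in O\}&\geq-\inf_{\nu\in O}I^{\infty}(\nu).\label{eq:lower}
\end{align}
\end{theorem}

\section{Discussion of the assumptions}\label{sec:assumptions}

Continuity of the $\pi_i$ is implicit in \cite{dlpd}, where they stand for Gibbs densities. The theorem is false for merely measurable densities.

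\begin{example}
Let $S_1=[0,1]$, and let $A$ be a Borel set such that both $A$ and its complement have positive measure in every subinterval. Take $\pi_1\propto1+1_A$, $\pi_2=1$ and $\alpha_i(x_i,dy_i)=\pi_i(y_i)dy_i$. Choose probability densities $p_n$ that vanish off $A$ and whose laws converge weakly to the uniform law. Since $\pi$ is constant on $A\times A$, the measures $p_n(x_1)p_n(x_2)dx$ are balanced and have $I^{\infty}\leq1$. Their limit has the nonsymmetric density $1/\pi$ with respect to $\mu$. Thus $\{I^{\infty}\leq1\}$ is not closed.
\end{example}

In \cite{dlpd} the models are introduced on $\mathbb{R}^d$ and the proof is given for compact $S$, with a remark that a Lyapunov function would remove the restriction. For these processes, whose jump rates are bounded, it cannot be removed under any growth condition on the potential.

\begin{example}
Let $S_1=\mathbb{R}^d$. As $B$ ranges over the unit balls, the measures $\mu(\,\cdot\mid B\times B)$ are balanced and are not tight. Hence $\{I^{\infty}\leq1\}$ is not compact.

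The bound (\ref{eq:upper}) fails as well. Let $D_n=\{x:|x|\geq n\}$, and choose $T_n\to\infty$ with $T_n^{-1}\log\mu(D_n)\to0$. Let $F_n$ be the closed set of measures that are supported on at most $2T_n+2$ points and give $D_n$ mass at least $1/2$. A convergent sequence is tight and so meets only finitely many $F_n$. Therefore $F=\bigcup_nF_n$ is closed, and $I^{\infty}\geq1$ on $F$.

Start the process from $\mu$. With probability at least $\mu(D_n)e^{-T_n/2}/2$, it starts in $D_n$ and, not counting swaps, makes no jump in $[0,T_n/2]$ and at most $T_n$ jumps in $[T_n/2,T_n]$. On this event $\eta_{T_n}\in F_n$. The left side of (\ref{eq:upper}) is thus at least $-1/2$, while the right side is at most $-1$.
\end{example}

The weak large deviation principle does survive. Its proof is in the appendix.

\begin{proposition}\label{prop:weak}
Let $S_1=\mathbb{R}^d$, keep the other assumptions, and fix the initial distribution. Then (\ref{eq:upper}) holds for all compact $F$ and (\ref{eq:lower}) holds for all open $O$.
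\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For a Borel function $h$ with $0<\inf h\leq\sup h<\infty$, put
\[
W_h\doteq1-\frac{\alpha h}{h},\qquad c_h\doteq\frac{\inf h}{\sup h}.
\]
Neither changes when $h$ is multiplied by a positive constant. Let $\mathcal{H}$ be the set of such $h$ that are continuous and satisfy $\mu(h^2)=1$, and let $\mathcal{H}_s$ consist of the symmetric members of $\mathcal{H}$. Our test functions are
\[
\mathcal{F}\doteq\{W_h:h\in\mathcal{H}_s\}\cup\{f\in C_b(S):\Pi f=0\}.
\]
By the Feller property, all of them are bounded and continuous.

\subsection{Preliminary results}

\subsubsection{Exponential moments}

If $Z$ is a jump process with bounded rates and generator $\mathcal{L}$, and $W$ and $h$ are bounded Borel functions, the Feynman--Kac formula states that
\[
E_x\left[e^{\int_0^TW(Z(t))dt}\,h(Z(T))\right]=e^{T(\mathcal{L}+W)}h(x).
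\]
When $\inf h>0$ and $W=-\mathcal{L}h/h$, we have $(\mathcal{L}+W)h=0$, so the right side equals $h(x)$ (see also \cite[Lemma 4.3.2]{ek}). Hence, for every initial distribution,
\begin{equation}\label{eq:FK}
c_h\leq E\exp\left\{-\int_0^T\frac{\mathcal{L}h}{h}(Z(t))\,dt\right\}\leq\frac1{c_h}.
\end{equation}
The next lemma is the only place where the dynamics enter the proof.

\begin{lemma}\label{lem:moments}
\textup{(a)} If $h\in\mathcal{H}_s$, then $c_h\leq Ee^{T\eta_T^a(W_h)}\leq1/c_h$ for all $T>0$ and $a\in[0,\infty]$.

\textup{(b)} If $f\in\mathcal{F}$, then $\limsup_{T\to\infty}T^{-1}\log Ee^{T\eta_T(f)}\leq0$.
\end{lemma}

\begin{proof}
(a) Since $Gh=0$, we have $-\mathcal{L}^ah/h=W_h$ for $a<\infty$. By (\ref{eq:Linf}), $-\mathcal{L}^{\infty}h/h=\Pi W_h$. In both cases the exponent in (\ref{eq:FK}) is $T\eta_T^a(W_h)$.

(b) By (a), we may assume that $\Pi f=0$. Then $\eta_T^{\infty}(f)=0$, so only finite swap rates need be considered. Let $v=(\rho\vee\rho^R)f$. The factor $\rho\vee\rho^R$ is symmetric and its product with $g$ is $\rho^R$. Therefore
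\[
Gv=\rho^R(f^R-f)=\Pi f-f=-f.
\]
Take $h=1+v/a$. As $a\to\infty$ we have $c_h\to1$ and
\[
-\frac{\mathcal{L}^ah}{h}=\frac{f-a^{-1}\mathcal{L}^0v}{1+a^{-1}v}\longrightarrow f\quad\text{uniformly on }S.
\]
Given $\varepsilon>0$, (\ref{eq:FK}) thus shows that $Ee^{T\eta_T^a(f)}\leq2e^{\varepsilon T}$ for all $T$, once $a$ is large enough.
\end{proof}

\subsubsection{A representation for the rate function}

\begin{lemma}\label{lem:exposed}
For $\nu\in\mathcal{P}(S)$ and $h\in\mathcal{H}$ we have $\nu(W_h)\leq I^0(\nu)$, with equality if and only if $\nu=h^2\mu$.
\end{lemma}

\begin{proof}
Let $w=\sqrt{\theta}/h\in L^2(\mu)$. Expanding the square and using the symmetry of $m$ gives
\begin{equation}\label{eq:square}
I^0(\nu)-\nu(W_h)=\nu^{\perp}\Big(\frac{\alpha h}{h}\Big)+\frac12\int[w(x)-w(y)]^2h(x)h(y)\,m(dx,dy).
\end{equation}
This is nonnegative, and it vanishes when $\nu=h^2\mu$.

Conversely, suppose that it vanishes. Then $\nu^{\perp}=0$ and $w(x)=w(y)$ $m$-a.e., so each set $A=\{w>t\}$ satisfies $\alpha1_A=1_A$ a.e. The function $\alpha1_A$ is continuous. Indeed, if $f_n\in C_b(S)$ and $f_n\to1_A$ in $L^1(dx)$, then $\alpha f_n\to\alpha1_A$ uniformly, because $\alpha$ has a bounded density. The open set $\{0<\alpha1_A<1\}$ is null and hence empty. Since $S$ is connected, $\alpha1_A$ is identically $0$ or $1$. Thus $\mu\{w>t\}\in\{0,1\}$ for every $t$, and $w$ is a.e.\ constant. The constant is $1$ because $\nu$ and $h^2\mu$ both have mass one.
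\end{proof}

\begin{lemma}\label{lem:sup}
For every $\nu\in\mathcal{P}(S)$,
\[
I^0(\nu)=\sup_{h\in\mathcal{H}}\nu(W_h),\qquad I^{\infty}(\nu)=\sup_{f\in\mathcal{F}}\nu(f).
\]
In particular, $I^0$ and $I^{\infty}$ are nonnegative and lower semicontinuous.
\end{lemma}

\begin{proof}
Let $N=N^R$ be a null Borel set that carries $\nu^{\perp}$. Put $u=\sqrt{\theta}$ off $N$ and $u=\infty$ on $N$, using a symmetric version of $\theta$ if $\nu$ is balanced. Let $h_n=(u\wedge n)+1/n$. We have $u>0$ $\nu$-a.s., $1/h_n\leq1/u+1/n$ and $\mu(u)\leq1$. Hence
\[
\nu\Big(\frac{\alpha h_n}{h_n}\Big)\leq\mu(u\,\alpha h_n)+\frac1n\nu(\alpha h_n)
\leq\mu(u\,\alpha u)+\frac1n+\nu\big(\alpha(h_n/n)\big).
\]
The functions $h_n/n$ are bounded by $2$ and tend to $0$ a.e. Since $\alpha$ has a density, the last term tends to $0$ by bounded convergence. Therefore
\[
\liminf_{n\to\infty}\nu(W_{h_n})\geq1-\mu(u\,\alpha u)=I^0(\nu).
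\]

For fixed $n$, choose continuous $k_j:S\to[1/n,n+1]$ that converge to $h_n$ a.e.\ with respect to $\mu+\nu+\nu^R$. If $\nu$ is balanced, then $h_n$ is symmetric, and we replace $k_j$ by $(k_j+k_j^R)/2$. By bounded convergence, $\alpha k_j\to\alpha h_n$ everywhere and $\nu(W_{k_j})\to\nu(W_{h_n})$. Together with Lemma \ref{lem:exposed}, this proves the first formula, and shows that $\mathcal{H}_s$ suffices in it when $\nu$ is balanced.

The second formula follows for balanced $\nu$, since then $\Pi f=0$ implies $\nu(f)=0$. If $\nu$ is not balanced, there is $k\in C_b(S)$ with $\nu(k-\Pi k)\neq0$. All real multiples of $k-\Pi k$ belong to $\mathcal{F}$, so the supremum is infinite.
\end{proof}

\subsubsection{Approximation by positive continuous densities}

\begin{lemma}\label{lem:dense}
Let $O\subset\mathcal{P}(S)$ be open, $\nu\in O$ and $b>I^0(\nu)$. There is $h\in\mathcal{H}$ with $h^2\mu\in O$ and $I^0(h^2\mu)<b$. If $\nu$ is balanced, one can take $h\in\mathcal{H}_s$.
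\end{lemma}

\begin{proof}
Since $\mu$ has full support, there are $\psi_n\geq0$ with $\mu(\psi_n)=\nu^{\perp}(S)$ and $\psi_n\mu\to\nu^{\perp}$ weakly. If $\nu$ is balanced, replace $\psi_n$ by $\Pi\psi_n$. This keeps the limit, because $(\Pi\psi_n)\mu=(\psi_n\mu)\Pi\to\nu^{\perp}\Pi=\nu^{\perp}$. The measures $(\theta+\psi_n)\mu$ converge to $\nu$, and $I^0((\theta+\psi_n)\mu)\leq I^0(\nu)$ because $\psi_n\geq0$. We may therefore assume that $\nu=u^2\mu$ with $u\geq0$, and that $u$ is symmetric in the balanced case.

Choose $h_n\in\mathcal{H}$ with $h_n\to u$ in $L^2(\mu)$. The kernels $\Pi$ and $\alpha$ preserve $\mu$ and so are contractions of $L^2(\mu)$. If $u$ is symmetric, we may thus replace $h_n$ by $\Pi h_n$, normalized to lie in $\mathcal{H}_s$. In either case $h_n^2\mu\to\nu$ in total variation, and $I^0(h_n^2\mu)=1-\mu(h_n\,\alpha h_n)\to I^0(\nu)$.
\end{proof}

\subsection{Upper bound}

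We prove the bound with an exponential weight, which will be used for the lower bound. For $W\in C_b(S)$ and compact $F\subset\mathcal{P}(S)$, we claim that
\begin{equation}\label{eq:weighted}
\limsup_{T\to\infty}\frac1T\log E\left[e^{T\eta_T(W)}1_F(\eta_T)\right]\leq-\inf_{\nu\in F}\,[I^{\infty}(\nu)-\nu(W)].
\end{equation}
Let $c$ be a real number below the infimum. By Lemma \ref{lem:sup}, the open sets $\{\nu:\nu(f)-\nu(W)>c\}$, $f\in\mathcal{F}$, cover $F$. If $f_1,\ldots,f_r$ give a finite subcover, then
\[
e^{T\eta_T(W)}1_F(\eta_T)\leq e^{-cT}\sum_{j=1}^re^{T\eta_T(f_j)}.
\]
Taking expectations and using Lemma \ref{lem:moments}(b) proves (\ref{eq:weighted}).

Since $\mathcal{P}(S)$ is compact, the case $W=0$ is (\ref{eq:upper}). The level sets of $I^{\infty}$ are closed by Lemma \ref{lem:sup}, and hence compact.

\subsection{Lower bound}\label{sec:lower}

Let $O$ be open, and let $\nu\in O$ satisfy $I^{\infty}(\nu)<b<\infty$. Then $\nu$ is balanced. Take $h\in\mathcal{H}_s$ from Lemma \ref{lem:dense}, and define the open set
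\[
U\doteq\{\gamma\in O:\gamma(W_h)<b\}.
\]
By Lemma \ref{lem:exposed}, $U$ contains $h^2\mu$, and $I^{\infty}(\gamma)-\gamma(W_h)>0$ for all $\gamma\notin U$. This difference is lower semicontinuous in $\gamma$, so its infimum over the compact set $U^c$ is positive. By (\ref{eq:weighted}),
\[
E\left[e^{T\eta_T(W_h)}1_{U^c}(\eta_T)\right]\longrightarrow0.
\]
On the other hand, $Ee^{T\eta_T(W_h)}\geq c_h$ by Lemma \ref{lem:moments}(a). For all large $T$ it follows that
\[
\frac{c_h}{2}\leq E\left[e^{T\eta_T(W_h)}1_U(\eta_T)\right]\leq e^{bT}P\{\eta_T\in O\}.
\]
Letting $b\downarrow I^{\infty}(\nu)$ and optimizing over $\nu\in O$ gives (\ref{eq:lower}). Theorem \ref{thm:main} is proved. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:weak}}

In Lemmas \ref{lem:moments}--\ref{lem:dense}, boundedness of $S$ was used only to have $1_A\in L^1(dx)$ when showing that $\alpha1_A$ is continuous. For general $A$, exhaustion by bounded sets shows that both $\alpha1_A$ and $1-\alpha1_A=\alpha1_{A^c}$ are lower semicontinuous, so $\alpha1_A$ is still continuous. The four lemmas and (\ref{eq:weighted}) therefore remain valid. This gives the upper bound for compact sets.

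For the lower bound, take $b$, $h$ and $U$ as in Section \ref{sec:lower}, and first fix the initial point $x$. It suffices to find a compact $K\subset\mathcal{P}(S)$ such that
\begin{equation}\label{eq:tight}
E_x\left[e^{T\eta_T(W_h)}1_K(\eta_T)\right]\geq c_h/2\qquad\text{for all }T.
\end{equation}
Indeed, the argument of Section \ref{sec:lower}, with $K\setminus U$ in place of $U^c$, then gives $\liminf_Te^{bT}P_x\{\eta_T\in O\}\geq c_h/2$. Fatou's lemma extends this to any fixed initial distribution.

Let $Z$ be the process with generator $\mathcal{L}=\mathcal{L}^{a_T}$, and define a probability measure by
\[
dQ_T\doteq\frac{h(Z(T))}{h(x)}\,e^{T\eta_T(W_h)}\,dP_x.
\]
By the Feynman--Kac formula, under $Q_T$ the process $Z$ is Markov on $[0,T]$ with generator $f\mapsto[\mathcal{L}(hf)-f\mathcal{L}h]/h$. In other words, the rate of jumps from $z$ to $y$ is multiplied by $h(y)/h(z)$. Since $m$ and $\pi g$ are symmetric, the original rates satisfy detailed balance with respect to $\mu$ if $a_T<\infty$, and with respect to $\bar{\mu}=(\mu+\mu^R)/2$ if $a_T=\infty$. The new rates therefore leave $h^2\mu$ or $h^2\bar{\mu}$ invariant, respectively. Both measures dominate $h^2\mu/2$, and they agree on symmetric sets.

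Consider the first exit of $Z$ from $\{x,x^R\}$ under the new rates. Given the exit time, the law of the exit position is bounded by the finite, absolutely continuous measure
\[
\beta(dy)\doteq c_h^{-1}\left[\alpha(x,dy)+\alpha(x^R,dy)+\alpha(x^R,dy^R)\right].
\]
For each $\delta>0$ there are $M<\infty$ and a measure $\beta'$ of mass at most $\delta$ such that $\beta\leq Mh^2\mu/2+\beta'$. By the strong Markov property and invariance, every symmetric Borel set $D$ with $x\notin D$ satisfies
\[
Q_T\{Z(t)\in D\}\leq M\int_Dh^2\,d\mu+\delta,\qquad0\leq t\leq T.
\]
The same bound holds for $E^{Q_T}\eta_T(D)$, and $M$ does not depend on $T$. The mean measures $E^{Q_T}\eta_T$ are thus tight. By Markov's inequality and Prohorov's theorem, there is a compact $K\subset\mathcal{P}(S)$ with $Q_T\{\eta_T\in K\}\geq1/2$ for all $T$. This implies (\ref{eq:tight}). \qed

\end{document}
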